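\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
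\newtheorem{remark}{Remark}

\begin{document}

\title[Invariant tori via higher order averaging: a short proof]
{Invariant tori via higher order averaging:\\ a short proof by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hyperbolic limit cycle of the first non-vanishing averaged equation of a periodic perturbative system gives rise to an invariant torus. Novaes and Pereira proved this at every order of averaging, and described the regularity, convergence, and stability of the torus and the dynamics on it. We give a short proof of their theorem in full. The torus, its stable and unstable manifolds, and its smooth dependence on the parameter all come from one explicit contraction, applied to the period map and to its inverse. No invariant manifold theorem is quoted. The only deep result used is the Herman--Yoccoz linearization theorem, which enters in the final assertion about the dynamics.
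\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

By classical theorems of Krylov, Bogoliubov, and Mitropolsky (see \cite{BM}) and of Hale \cite{Hale}, a hyperbolic limit cycle of the average of a periodic equation $\dot\bx=\e F_1(t,\bx)$ produces an invariant torus in the extended phase space. Novaes and Pereira \cite{NP} carried this over to averaging of any order. They considered
\begin{equation}\label{eq:e1}
\dot\bx=\sum_{i=1}^N\e^iF_i(t,\bx)+\e^{N+1}\tilde F(t,\bx,\e)=:\e F(t,\bx,\e),\qquad (t,\bx,\e)\in\R\times D\times[0,\e_0],
\end{equation}
with $D\subset\R^n$ open and bounded, and with $F_i$ and $\tilde F$ of class $C^r$ and $T$-periodic in $t$. The torus is an invariant set of the extended system
\begin{equation}\label{eq:ext}
\tau'=1,\qquad \bx'=\e F(\tau,\bx,\e),\qquad (\tau,\bx)\in\s^1\times D,\quad \s^1=\R/T\Z.
\end{equation}

The proof in \cite{NP} follows Hale's method of integral manifolds. It solves one fixed point problem for the torus and another for its stable set, with the main estimates referred to \cite{BM,Hale}. Four further propositions, proved in a long appendix, supply the regularity in time and in $\e$. A second approach, by continuation of normally hyperbolic manifolds, was developed in \cite{PNC} for attracting cycles in the plane and in \cite{NP26} for attracting tori of any dimension. It yields normal hyperbolicity, but the main theorems of those papers do not cover cycles of saddle type or the rotation number.

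The purpose of this paper is to prove the whole theorem of \cite{NP} from a single elementary lemma.

\subsection{Background on the averaging theory}
There is a change of variables
\[
\bx=U(t,\bz,\e)=\bz+\sum_{i=1}^N\e^i\bu_i(t,\bz),\qquad U(0,\bz,\e)=\bz,
\]
$T$-periodic in $t$, that brings \eqref{eq:e1} to the form $\dot\bz=\sum_{i=1}^N\e^i\bg_i(\bz)+\CO(\e^{N+1})$; see \cite[Lemma 2.9.1]{SVM}. The $\bg_i$ are the \emph{averaged functions}.

Let $(\tau+t,\Phi^t_\e(\tau,\bz))$ denote the trajectory of \eqref{eq:ext} that starts at $(\tau,\bz)$. The \emph{Melnikov function} $\f_i(\bz)$ is the coefficient of $\e^i$ in the Taylor expansion of $\Phi^T_\e(0,\bz)-\bz$ at $\e=0$; recursive formulae for it are given in \cite{LNT,NP}. Since $U$ is the identity at $t=0$ and at $t=T$, it does not alter the time-$T$ map. So if $\f_\ell$ is the first non-zero Melnikov function, then $\bg_\ell$ is the first non-zero averaged function, and $\f_\ell=T\bg_\ell$ (see \cite[Corollary A]{Nov}). For $\ell<r$ this means that, locally uniformly in $\bz$,
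\begin{equation}\label{eq:mel}
\Phi^T_\e(0,\bz)=\bz+\e^\ell T\bg_\ell(\bz)+\CO(\e^{\ell+1}).
\end{equation}
From the averaging theory we need only \eqref{eq:mel} and the fact that $U(t,\bz,\e)=\bz+\CO(\e)$.

\subsection{Statement of the main theorem}

\begin{definition}
Let $M$ be an invariant manifold of a flow and $V$ a neighborhood of $M$. The \emph{local stable set} $\mathcal S^V_M$ consists of the points of $V$ whose trajectories stay in $V$ for $t>0$ and approach $M$ as $t\to\infty$. The \emph{local unstable set} $\mathcal U^V_M$ is obtained by reversing time.
\end{definition}

\begin{mtheorem}[Novaes and Pereira \cite{NP}]\label{main}
Let $1\le\ell\le\min(N,r-2)$ be such that $\f_0=\dots=\f_{\ell-1}=0$ and $\f_\ell\ne0$. Let $\varphi$ be a hyperbolic limit cycle of the guiding system $\dot\bz=\bg_\ell(\bz)$, with least period $\omega$ and image $\Gamma$. Then there is $\ov\e>0$ such that the following hold for $0<\e\le\ov\e$.
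\begin{enumerate}[label=\alph*)]
\item {\bf Existence:} System \eqref{eq:ext} has an invariant torus $M_\e$. For some neighborhood $V\subset D$ of $\Gamma$, every compact invariant manifold in $\s^1\times V$ is a subset of $M_\e$, and $M_\e$ is the only invariant torus in $\s^1\times V$.
\item {\bf Regularity:} $M_\e$ is of class $C^{r-\ell}$, and $M_\e=\{(\tau,\CF_\e(\tau,\theta)):(\tau,\theta)\in\s^1\times\R\}$ for a $C^0$-continuous family of $C^{r-\ell}$ maps $\CF_\e:\R^2\to\R^n$ that are $T$-periodic in $\tau$ and $\omega$-periodic in $\theta$.
\item {\bf Convergence:} $\|\CF_\e(\tau,\theta)-U(\tau,\varphi(\theta),\e)\|<\delta(\e)$ on $\R^2$, where $\delta:[0,\ov\e]\to\R_+$ is continuous and $\delta(0)=0$. Hence $M_\e\to\s^1\times\Gamma$ in the Hausdorff distance as $\e\to0$.
\item {\bf Stability:} Suppose that exactly $k$ characteristic multipliers of $\Gamma$ have modulus less than $1$. For suitable neighborhoods $V_s,W_s,V_u,W_u$ of $M_\e$, the sets $\mathcal S^{V_s}_{M_\e}\cap W_s$ and $\mathcal U^{V_u}_{M_\e}\cap W_u$ are manifolds embedded in $\R^{n+1}$, of dimensions $k+2$ and $n-k+1$, respectively.
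\item {\bf Dynamics:} The section $S_\e=M_\e\cap\{\tau=0\}$ is $C^{r-\ell}$ diffeomorphic to a circle, and the first return map $p_\e:S_\e\to S_\e$ is of class $C^{r-\ell}$. Its rotation number $\rho(\e)$ is continuous on $[0,\ov\e]$, and $\rho(\e)=\e^\ell T/\omega+\CO(\e^{\ell+1})$. If $r-\ell\ge4$, then $\rho$ sends Lebesgue null sets to null sets, and there is a set $E\subset[0,\ov\e]$ of positive measure such that, for $\e\in E$, the number $\rho(\e)$ is irrational and $p_\e$ is $C^{r-\ell-3}$ conjugate to an irrational rotation.
\end{enumerate}
\end{mtheorem}

Section \ref{sec:fl} contains the lemma, and Section \ref{sec:proof} deduces Theorem \ref{main} from it.

\begin{remark}
The proof gives slightly more. The neighborhood $V$ is independent of $\e$, and $M_\e$ is the largest invariant subset of $\s^1\times V$. The map $\CF_\e(\tau,\theta)$ is $C^{r-\ell}$ jointly in $(\tau,\theta,\e)$ for $\e>0$, and $\delta$ can be taken linear. In d), all four neighborhoods can be taken equal to $\s^1\times V$, and both manifolds are $C^{r-\ell}$. In e), the conjugacy is $C^{r-\ell-2}$.
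\end{remark}

\subsection{The method and its sources}
Two observations make the proof short.

First, we never transform the equation by $U$. In Floquet coordinates, the period map of \eqref{eq:e1} is of class $C^{r-\ell+1}$, which is one derivative more than the theorem asks for. So it is enough to \emph{bound} the derivatives of the successive approximations, and no estimate of their differences is needed.

Second, we regard the initial time $\tau$ as a coordinate that the period map leaves fixed, and we do the same with the parameter, written as $\e+s\e^2$. On this scale the variable $s$ does not disturb the weak hyperbolicity, which is of order $\e^\ell$. Smoothness in $\tau$ and in $\e$ then comes with smoothness in $\theta$. Together, the two observations remove the need for the appendix of \cite{NP}.

The tools are classical. Lemma \ref{lem} is a form of Hadamard's graph transform \cite{Had}. Contracting in the uniform norm while bounding higher derivatives is the device used by Lanford \cite{Lan} for the Hopf bifurcation of maps. Intersecting two graphs to treat the saddle case is standard in the general theory \cite{HPS,NS}, as is treating parameters as variables. Invariant curves of maps like \eqref{eq:mel} near a hyperbolic cycle are well known in the study of numerical integrators \cite{BH,Doan,Beyn,Eir}, and the period map was used to find tori in higher order averaging in \cite{CN}. The Floquet coordinates below are essentially those of \cite{NP}. The measure argument at the end is Herman's \cite{Her77}; we include it instead of quoting his theorem on families of circle maps.

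\section{Fundamental Lemma}\label{sec:fl}

Let $\CX$ be a closed convex set with non-empty interior in a finite dimensional normed space. Let $\CB=\{|v|\le\sigma\}$ be a ball in another such space, possibly of dimension zero, and put $K=\CX\times\CB$. Products always carry the maximum norm. Consider a map
\[
P(x,v)=\big(a(x,v),\,Bv+b(x,v)\big)
\]
of class $C^{m+1}$, $m\ge1$, on a neighborhood of $K$, whose derivatives of orders $1,\dots,m+1$ are bounded on $K$. Here $B$ is linear and invertible. Assume that, for some $\eta>0$, the following hold on $K$:
\begin{enumerate}[label=\roman*)]
\item $a(K)\subset\CX$ and $|b|\le\eta\sigma$;
\item $\|Da\|\le1+\eta$, $\|D_va\|\le\eta$, and $\|Db\|\le\eta$;
\item $\|B^{-1}\|\le\beta:=(1+3\eta)^{-(m+1)}$.
\end{enumerate}

\begin{lemma}\label{lem}
There is a $\frac12$-Lipschitz map $h:\CX\to\CB$, of class $C^m$ in the interior of $\CX$, such that, for every $(x,v)\in K$:
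\begin{enumerate}[label=\alph*)]
\item the point $(x_1,v_1)=P(x,v)$ satisfies $|v_1-h(x_1)|\ge(1+\eta)\,|v-h(x)|$;
\item the forward orbit of $(x,v)$ stays in $K$ if and only if $v=h(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the set of $\frac12$-Lipschitz maps $\CX\to\CB$. It is complete in the uniform norm. For $h\in\mathcal H$, define
\[
\Psi_h=B^{-1}(h\circ a-b),\qquad \hat h(x)=(x,h(x)),\qquad \mathcal Th=\Psi_h\circ\hat h.
\]
By i)--iii), on $K$ we have
\begin{gather*}
|\Psi_h|\le\beta(1+\eta)\sigma\le\sigma,\qquad \Lip\Psi_h\le\beta\big(\tfrac{1+\eta}2+\eta\big)\le\tfrac12,\\
\Lip_v\Psi_h\le2\beta\eta,\qquad |\Psi_h-\Psi_{\tilde h}|\le\beta\|h-\tilde h\|.
\end{gather*}
As $\hat h$ is $1$-Lipschitz, the first line shows that $\mathcal T$ maps $\mathcal H$ into itself. The second shows that $\mathcal T$ is a contraction with ratio $\beta(1+2\eta)<1$. Let $h$ be its fixed point. Then
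\[
B^{-1}\big(v_1-h(x_1)\big)=v-\Psi_h(x,v)=\big(v-h(x)\big)-\big(\Psi_h(x,v)-\Psi_h(x,h(x))\big).
\]
Hence $P$ maps the graph of $h$ into itself, and $|v_1-h(x_1)|\ge(\beta^{-1}-2\eta)|v-h(x)|$. This gives a). It also gives b), because $|v-h(x)|\le2\sigma$ on $K$.

It remains to prove smoothness. The maps $h_i=\mathcal T^i0$ converge uniformly to $h$, and each extends to a $C^{m+1}$ map near $\CX$. We show by induction on $j\le m+1$ that $D^jh_i$ is bounded on $\CX$, uniformly in $i$. For $j=1$ the bound is $\frac12$. For $j\ge2$, differentiate $Bh_{i+1}=h_i\circ a\circ\hat h_i-b\circ\hat h_i$ and single out the terms that contain $D^jh_i$. Omitting the points of evaluation,
\[
B\,D^jh_{i+1}=D^jh_i\cdot(Da\,D\hat h_i)^{\otimes j}+(Dh_i\,D_va-D_vb)\,D^jh_i+\cdots.
\]
The dots stand for a fixed polynomial in the derivatives of $a$ and $b$ of orders $1,\dots,j$ and those of $h_i$ of orders $1,\dots,j-1$. By the induction hypothesis, there is $C_j$ independent of $i$ with
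\[
\|D^jh_{i+1}\|\le\beta\big((1+\eta)^j+2\eta\big)\|D^jh_i\|+C_j.
\]
The coefficient is less than $1$, since $(1+\eta)^j+2\eta<(1+3\eta)^j\le\beta^{-1}$. So the sequence $\|D^jh_i\|$ is bounded, which completes the induction. By the Arzel\`a--Ascoli theorem, a subsequence of $(h_i)$ converges in $C^m$ on compact subsets of the interior of $\CX$. Thus $h$ is $C^m$ there.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Throughout, $m=r-\ell\ge2$, $\bg=\bg_\ell$, and $\e$ is small. Subsection \ref{subsec:cv} puts the period map and its inverse in the form required by Lemma \ref{lem}. The remaining subsections prove statements a)--e).

\subsection{Change of variables}\label{subsec:cv}

\subsubsection*{The period map}
For $\bz$ near $\Gamma$ and $|t|\le T$,
\begin{equation}\label{eq:int}
\Phi^t_\e(\tau,\bz)=\bz+\e\int_0^tF\big(\tau+t',\Phi^{t'}_\e(\tau,\bz),\e\big)\,dt',
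\end{equation}
and the integral is a $C^r$ function of all its arguments, $T$-periodic in $\tau$. For $\tau\in[0,T]$, the map $\psi=\Phi^\tau_\e(0,\cdot)$ conjugates $\Phi^T_\e(0,\cdot)$ to $\Phi^T_\e(\tau,\cdot)$, and it is $\CO(\e)$-close to the identity in $C^1$. With $\bz_0=\psi^{-1}(\bz)$, formula \eqref{eq:mel} gives
\[
\Phi^T_\e(\tau,\bz)-\bz=\psi\big(\Phi^T_\e(0,\bz_0)\big)-\psi(\bz_0)=\e^\ell T\bg(\bz)+\CO(\e^{\ell+1}).
\]
The inverse map $\Phi^{-T}_\e(\tau,\cdot)$ therefore has the same expansion with $-\bg$ in place of $\bg$. So for $t=\pm T$ the integral in \eqref{eq:int} equals $\pm\e^{\ell-1}T\bg(\bz)+\CO(\e^\ell)$. By Taylor's formula with integral remainder, dividing it by $\e^{\ell-1}$ costs at most $\ell-1$ derivatives. Hence
\begin{equation}\label{eq:G}
\Phi^{\pm T}_\e(\tau,\bz)=\bz+\e^\ell G^\pm(\tau,\bz,\e),\qquad G^\pm\in C^{m+1},\qquad G^\pm(\tau,\bz,0)=\pm T\bg(\bz).
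\end{equation}
In particular, $\bg$ is of class $C^{m+1}$.

\subsubsection*{Floquet coordinates}
Let $Y(\theta)$ be the matrix solution of $Y'=D\bg(\varphi(\theta))Y$ with $Y(0)=I$. It is of class $C^{m+1}$. By hyperbolicity, there is a $Y(\omega)$-invariant splitting
\[
\R^n=\R\varphi'(0)\oplus\E,\qquad \E=\E^s\oplus\E^u,\qquad \dim\E^s=k,
\]
where $\E^s$ and $\E^u$ correspond to the multipliers inside and outside the unit circle. Let $J:\E\to\E$ be $-I$ on the generalized eigenspaces of the negative real multipliers, and $I$ on those of the others. Then $JY(\omega)|_\E$ has no eigenvalue in $(-\infty,0]$. Its principal logarithm, which we write as $\omega R$, is real and is a polynomial in $JY(\omega)|_\E$. So $R$ commutes with $J$ and preserves $\E^s$ and $\E^u$.

Fix $c>0$ such that $c<|\operatorname{Re}\lambda|$ for every eigenvalue $\lambda$ of $R$. For $u\in\E^s$, put
\[
|u|=\sup_{t\ge0}e^{ct}\big(\|e^{tR}u\|+\|e^{tR}Ju\|\big).
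\]
Define $|v|$ for $v\in\E^u$ in the same way with $-R$, and let $|y|=\max(|u|,|v|)$ for $y=(u,v)\in\E$. Then $J$ is an isometry, and
\begin{equation}\label{eq:norm}
|e^{tR}u|\le e^{-ct}|u|,\qquad |e^{-tR}v|\le e^{-ct}|v|\qquad(t\ge0).
\end{equation}

For $w=(\theta,y)\in\R\times\E$, define
\[
X(w)=\varphi(\theta)+Y(\theta)e^{-\theta R}y,\qquad \iota(w)=(\theta+\omega,Jy).
\]
Since $Y(\theta+\omega)=Y(\theta)Je^{\omega R}$ on $\E$, we have $X\circ\iota=X$. Moreover, $DX(\theta,0)$ is invertible, because $\varphi'(\theta)=Y(\theta)\varphi'(0)$, and $\varphi$ is injective on $\R/\omega\Z$. So, for some $\sigma_0\in(0,1)$, the map $X$ induces a $C^{m+1}$ diffeomorphism from $\{|y|<2\sigma_0\}/\iota$ onto a tubular neighborhood of $\Gamma$. Direct differentiation gives
\[
DX(w)(1,Ry)=\bg(\varphi(\theta))+D\bg(\varphi(\theta))\big(X(w)-\varphi(\theta)\big)=\bg(X(w))+\CO(|y|^2).
\]
Thus the guiding field becomes
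\begin{equation}\label{eq:gt}
\tilde\bg(w):=DX(w)^{-1}\bg(X(w))=(1,Ry)+\CO(|y|^2).
\end{equation}
The remainder is $C^2$ and $2\omega$-periodic in $\theta$, so its derivative is $\CO(|y|)$.

For $|y|\le\sigma_0$ and $|t|\le T$, let $\phi^t_\e(\tau,w)$ be the lift by $X$ of the path $t\mapsto\Phi^t_\e(\tau,X(w))$ that starts at $w$. It is $C^{m+1}$ in $(\tau,w,\e)$, and $\phi^t_\e(\tau,w)-w$ is $T$-periodic in $\tau$ and $2\omega$-periodic in $\theta$. By this periodicity, all the estimates below are uniform in $\tau$ and $\theta$. Applying the local inverse of $X$ to \eqref{eq:G}, with $\bz=X(w)$, we obtain
\[
\phi^{\pm T}_\e(\tau,w)=w+\e^\ell\tilde G^\pm(\tau,w,\e),\qquad
\tilde G^\pm=\int_0^1D(X^{-1})(\bz+t\e^\ell G^\pm)\,G^\pm\,dt.
\]
Here $\tilde G^\pm$ is of class $C^2$, and $\tilde G^\pm(\tau,w,0)=\pm T\tilde\bg(w)$.

\subsubsection*{Time and parameter as coordinates}
Given $\e>0$, put $\mu=T\e^\ell$ and define the mutually inverse $C^{m+1}$ maps
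\[
P^\pm(s,\tau,w)=\big(s,\,\tau,\,\phi^{\pm T}_{\e+s\e^2}(\tau,w)\big),\qquad |s|<2,\quad\tau\in\R.
\]
They displace $w$ by $\e^\ell$ times $(1+s\e)^\ell\,\tilde G^\pm(\tau,w,\e+s\e^2)$. This last expression is a $C^2$ function of $(s,\tau,w,\e)$ that equals $\pm T\tilde\bg(w)$ at $\e=0$. So it differs from $\pm T\tilde\bg(w)$ by $\CO(\e)$ in the $C^1$ norm with respect to $(s,\tau,w)$. Using \eqref{eq:gt} and $e^{\pm\mu R}=I\pm\mu R+\CO(\mu^2)$, we conclude that
\begin{equation}\label{eq:P}
\begin{gathered}
P^\pm(s,\tau,\theta,y)=\big(s,\,\tau,\,\theta\pm\mu,\,e^{\pm\mu R}y\big)+\mu\,\CN^\pm(s,\tau,\theta,y),\\
|\CN^\pm|\le C(|y|^2+\e),\qquad \|D\CN^\pm\|\le C(|y|+\e),
\end{gathered}
\end{equation}
with $C$ independent of $\e$. By \eqref{eq:int}, we may also assume that
\begin{equation}\label{eq:drift}
|\phi^t_\e(\tau,w)-w|\le C\e\qquad(|t|\le T).
\end{equation}

\subsection{Existence, Regularity, and Convergence}
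Set
\[
\kappa=\frac{c}{3(m+1)},\qquad \eta=\kappa\mu,\qquad L=\frac{2C}{\kappa},\qquad \ov\sigma=\min\Big(\frac{\sigma_0}2,\frac1L\Big).
\]
As $\kappa<c$, for small $\e$ we have $e^{-c\mu}+\eta\le1$ and $(L+C)\e<\ov\sigma$. Let $\sigma\in[L\e,\ov\sigma]$ and
\[
K_\sigma=\{(s,\tau,\theta,y):\ |s|\le1,\ |y|\le\sigma\}.
\]
Since $C\sigma\le\kappa/2$ and $C\e\le\kappa\sigma/2$, formula \eqref{eq:P} gives $|\mu\CN^\pm|\le\eta\sigma$ and $\|\mu D\CN^\pm\|\le\eta$ on $K_\sigma$.

Lemma \ref{lem} now applies to $P^+$ on $K_\sigma$, with $x=(s,\tau,\theta,u)$ and $B=e^{\mu R}|_{\E^u}$. Indeed, the derivatives of $P^+$ are bounded by periodicity. Hypothesis i) holds because $s$ is unchanged and the $u$-component of $P^+$ has norm at most $(e^{-c\mu}+\eta)\sigma\le\sigma$. Hypothesis ii) follows from \eqref{eq:norm} and the bound on $\mu D\CN^+$. Hypothesis iii) holds because $\|B^{-1}\|\le e^{-c\mu}=e^{-3(m+1)\eta}\le\beta$. In the same way, the lemma applies to $P^-$ with $u$ and $v$ exchanged. We obtain two graphs,
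\[
v=h^+(s,\tau,\theta,u)\qquad\text{and}\qquad u=h^-(s,\tau,\theta,v).
\]
They consist of the points whose forward, respectively backward, orbit under $P^+$ stays in $K_\sigma$.

For fixed $(s,\tau,\theta)$, the map $H(u,v)=\big(h^-(s,\tau,\theta,v),h^+(s,\tau,\theta,u)\big)$ is a $\frac12$-contraction of the ball $|y|\le\sigma$. Its fixed point $\gamma(s,\tau,\theta)$ is the only $y$ for which the full orbit of $(s,\tau,\theta,y)$ stays in $K_\sigma$, and
\begin{equation}\label{eq:dist}
|y-\gamma|\le2\,|y-H(y)|=2\max\big(|u-h^-|,|v-h^+|\big)\qquad\text{on }K_\sigma.
\end{equation}
The sets $K_\sigma$ are nested, so by uniqueness $\gamma$ does not depend on $\sigma$. Taking $\sigma=L\e$, we see that $|y|\le L\e$ along every orbit in the graph of $\gamma$. From now on, $\sigma=\ov\sigma$.

The map $H$ is $C^m$ in all variables for $|s|<1$ and $|y|<\ov\sigma$, and $\|D_yH\|\le\frac12$. By the implicit function theorem, $\gamma$ is $C^m$ for $|s|<1$. Write $\gamma_\e=\gamma(0,\cdot,\cdot)$. For fixed $s$, the map $P^+$ is the period map at the parameter $\e+s\e^2$, so uniqueness in $K_{\ov\sigma}$ gives $\gamma(s,\cdot,\cdot)=\gamma_{\e+s\e^2}$. Therefore, for $\ov\e$ small enough,
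\begin{equation}\label{eq:gamma}
(\tau,\theta,\e)\mapsto\gamma_\e(\tau,\theta)\ \text{ is of class $C^m$ on $\R^2\times(0,\ov\e]$},\qquad |\gamma_\e|\le L\e.
\end{equation}
We now set $s=0$ and drop it from the notation.

Let $V=X(\{|y|<\ov\sigma\})$ and $\CV=\s^1\times V$. For $|y|<\ov\sigma$, we claim that
\begin{equation}\label{eq:char}
\text{the whole trajectory of $(\tau,X(\theta,y))$ lies in $\CV$}\iff y=\gamma_\e(\tau,\theta).
\end{equation}
If the trajectory lies in $\CV$, then its lift, sampled at the times $jT$, $j\in\Z$, gives a full orbit of $P^+$ in $K_{\ov\sigma}$. So $y=\gamma_\e(\tau,\theta)$. Conversely, if $y=\gamma_\e(\tau,\theta)$, then $|y|\le L\e$ at those times, and $|y|\le(L+C)\e<\ov\sigma$ between them by \eqref{eq:drift}. This proves \eqref{eq:char}.

The left side of \eqref{eq:char} is unchanged by $\tau\mapsto\tau+T$ and by $\iota$. Hence $\gamma_\e$ is $T$-periodic in $\tau$, and $\gamma_\e(\tau,\theta+\omega)=J\gamma_\e(\tau,\theta)$. It follows that
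\[
\CF_\e(\tau,\theta):=X\big(\theta,\gamma_\e(\tau,\theta)\big)
\]
is $T$-periodic in $\tau$ and $\omega$-periodic in $\theta$. The set $M_\e=\{(\tau,\CF_\e(\tau,\theta))\}$ is a $C^m$ section of the projection $\CV\to\s^1\times\R/\omega\Z$, so it is an embedded $C^m$ torus. Together with \eqref{eq:gamma}, this proves b).

By \eqref{eq:char}, $M_\e$ is the union of all trajectories contained in $\CV$. So it is invariant and contains every invariant subset of $\CV$. A two-dimensional torus contained in $M_\e$ is open and closed in $M_\e$, and hence equal to it. This proves a).

Finally, $\CF_\e(\tau,\theta)$ and $U(\tau,\varphi(\theta),\e)$ both equal $\varphi(\theta)+\CO(\e)$, uniformly in $(\tau,\theta)$. This proves c), with $\delta(\e)$ a constant multiple of $\e$.

\subsection{Stability}
Let $\CW$ be the part of the graph $v=h^+(\tau,\theta,u)$ where $|y|<\ov\sigma$. It is a $C^m$ submanifold of dimension $k+2$. Let $\tilde{\mathcal S}$ be the preimage of $\mathcal S^\CV_{M_\e}$ under the covering $(\tau,w)\mapsto(\tau\bmod T,X(w))$ of $\CV$. By Lemma \ref{lem} b), $\tilde{\mathcal S}\subset\CW$.

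Conversely, let $(\tau,\theta_j,u_j,v_j)$, $j\ge0$, be the forward orbit of a point of $\CW$, and put $y_j=(u_j,v_j)$. This orbit stays in the graph of $h^+$. Applying Lemma \ref{lem} a) to $P^-$ along it, we get $|u_j-h^-(\tau,\theta_j,v_j)|\le2\ov\sigma(1+\eta)^{-j}$. By \eqref{eq:dist},
\[
|y_j-\gamma_\e(\tau,\theta_j)|\le4\ov\sigma(1+\eta)^{-j}.
\]
The torus $M_\e$ is invariant, and the maps $\phi^t_\e$, $0\le t\le T$, are uniformly Lipschitz. So the trajectories issuing from $\CW$ approach $M_\e$, uniformly in the initial point. In particular, they all remain in $\CV$ after a common time $t_1$.

Thus $\tilde{\mathcal S}$ is the set of points of $\CW$ whose trajectories lie in the open set $\CV$ for $0\le t\le t_1$. This is an open subset of $\CW$, and it contains the graph of $\gamma_\e$. Since the covering is a local diffeomorphism, $\mathcal S^\CV_{M_\e}$ is an embedded $C^m$ submanifold of $\CV$ of dimension $k+2$.

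Exchanging $P^+$ and $P^-$ gives the same conclusion for $\mathcal U^\CV_{M_\e}$, with dimension $2+\dim\E^u=n-k+1$. As $\s^1\times D$ is diffeomorphic to an open subset of $\R^{n+1}$, statement d) holds with $V_s=W_s=V_u=W_u=\CV$.

\subsection{Dynamics}
The map $\theta\mapsto(0,\CF_\e(0,\theta))$ is a $C^m$ diffeomorphism from $\R/\omega\Z$ onto $S_\e$. In this coordinate, $p_\e$ has the lift
\[
\tilde p_\e(\theta)=\text{the $\theta$-component of }\phi^T_\e\big(0,(\theta,\gamma_\e(0,\theta))\big).
\]
By \eqref{eq:gamma}, this is $C^m$ in $(\theta,\e)$ for $\e>0$. It commutes with translation by $\omega$, and the same formula with $-T$ gives its inverse. So $p_\e$ is an orientation preserving $C^m$ diffeomorphism.

Recall that the rotation number $\operatorname{rot}(q)=\lim_{j\to\infty}(q^j(\theta)-\theta)/(j\omega)$ of such a lift $q$ is invariant under orientation preserving conjugacy and continuous in the uniform norm \cite[Chapter II]{Her79}. Directly from the definition,
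\begin{equation}\label{eq:rot}
|\omega\operatorname{rot}(q)-\alpha|\le\sup_\theta|q(\theta)-\theta-\alpha|\qquad(\alpha\in\R).
\end{equation}
By \eqref{eq:P} and \eqref{eq:gamma}, $\tilde p_\e(\theta)=\theta+T\e^\ell+\CO(\e^{\ell+1})$ uniformly in $\theta$. Hence
\[
\rho(\e)=\operatorname{rot}(\tilde p_\e)=\e^\ell T/\omega+\CO(\e^{\ell+1}).
\]
Moreover, $\rho$ is continuous on $[0,\ov\e]$, where $p_0$ is the identity and $\rho(0)=0$.

For the last assertion we use the following theorem. Let $\CA$ be the set of $\alpha\in\R$ for which there is $\nu>0$ such that $|\alpha-i/j|\ge\nu j^{-5/2}$ for all integers $i$ and $j\ge1$. It is a Borel set of irrational numbers, and its complement is Lebesgue null.

\begin{theorem}[Herman \cite{Her79}, Yoccoz \cite{Yoc}; see also \cite{EFK}]\label{thm:HY}
Let $m\ge4$. An orientation preserving $C^m$ diffeomorphism of the circle with rotation number in $\CA$ is conjugate to the corresponding rotation by an orientation preserving $C^{m-2}$ diffeomorphism.
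\end{theorem}

Suppose that $m\ge4$, and let $E=\rho^{-1}(\CA)\subset(0,\ov\e]$. For $\e\in E$, Theorem \ref{thm:HY} provides the conjugacy required in e). Let $\chi$ be a lift of it, so that $\chi\circ\tilde p_\e\circ\chi^{-1}$ is the translation by $\omega\rho(\e)$. Applying \eqref{eq:rot} to $q=\chi\circ\tilde p_{\e'}\circ\chi^{-1}$, we get
\[
\omega\,|\rho(\e')-\rho(\e)|\le\sup|\chi'|\cdot\sup|\tilde p_{\e'}-\tilde p_\e|=\CO(|\e'-\e|)\qquad\text{as }\e'\to\e.
\]
Since $\rho$ is bounded, $E$ is therefore the union of the sets
\[
E_j=\big\{\e\in E:\ |\rho(\e')-\rho(\e)|\le j\,|\e'-\e|\ \text{ for all }\e'\in[0,\ov\e]\big\},\qquad j=1,2,\dots,
\]
and $\rho$ is Lipschitz on each of them. If $Z\subset[0,\ov\e]$ is null, then so is
\[
\rho(Z)\subset(\R\setminus\CA)\cup\bigcup_j\rho(Z\cap E_j).
\]
Finally, $\rho([0,\ov\e])$ is a non-degenerate interval, so $\rho(E)=\CA\cap\rho([0,\ov\e])$ is not null. Hence the Borel set $E$ has positive measure. This proves e) and completes the proof of Theorem \ref{main}. \qed

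\end{document}
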